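\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Qpub}{Q^{\mathrm{pub}}}
\newcommand{\CT}{\mathrm{2pCT}_{n,t,\epsilon}}
\newcommand{\CTs}{\mathrm{2pCT}^{\gamma}_{n,t,\epsilon}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Tight Quantum Communication Bounds for Closeness Testing\\ of Arbitrary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players hold $t$ classical samples each, drawn from distributions $p$ and $q$ over $[n]$, and must tell $p=q$ from $\|p-q\|_1\ge\epsilon$. Belovs, Castellanos, Le Gall, Malod and Sherstov gave a quantum protocol with $\tilde O(n/(t\epsilon^2))$ qubits of communication for distributions of low $l_2$-norm, and asked whether this restriction can be lifted. We lift it, and determine the complexity up to a constant factor. For arbitrary distributions it is $\Theta(n/(t\epsilon^2)+1)$ if the players share randomness or entanglement, and $\Theta(n/(t\epsilon^2)+\log n+\log\log(4/\epsilon))$ if they share nothing. We also determine the effect of a promise on the norm: if one of the distributions has $l_2$-norm at most $b$, where $b$ exceeds a constant multiple of $1/\sqrt n$, then the term $n/(t\epsilon^2)$ is multiplied by $\min(1,b\sqrt t)$. Finally, in the range where $n/(t\epsilon^2)$ is large, we obtain the optimal dependence on the error probability.
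\end{abstract}

\section{Introduction}

\paragraph{Background.}
Closeness testing asks whether two unknown distributions $p$ and $q$ over $[n]$ are equal or at $l_1$-distance at least $\epsilon$. Its study began with Batu et al.~\cite{BFR13}, and its sample complexity is known~\cite{CDVV14,DK16}. Up to the value of the absolute constant $C$, a tester with $t$ samples from each distribution exists exactly when
\begin{equation}\label{ic}
t\ge C\max\big(n^{2/3}\epsilon^{-4/3},\ \sqrt n\,\epsilon^{-2}\big).
\end{equation}

Andoni, Malkin and Nosatzki~\cite{AMN19} introduced the two-party version $\CT$, where the samples from $p$ go to Alice and those from $q$ go to Bob. They showed that $\tilde O(n^2/(t^2\epsilon^4)+1)$ classical bits suffice, and that $\tilde\Omega(n^2/t^2)$ bits are needed for $\epsilon=1/2$.

Belovs, Castellanos, Le Gall, Malod and Sherstov~\cite{BCL21} allowed quantum messages. They studied the problem $\CTs$, in which the inputs are promised to satisfy
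\[
\min(\|p\|_2,\|q\|_2)\le\gamma t\epsilon^2/n .
\]
Their main theorem is a protocol with $\tilde O(n/(t\epsilon^2)+1)$ qubits for $\gamma$ below an absolute constant. They also proved a lower bound of $\tilde\Omega(n/t)$ for $\epsilon=1/2$, $t\le n/\operatorname{polylog}n$ and $\gamma=\Omega(1/\sqrt{\log n})$. The case of larger $\gamma$, and so the unrestricted problem, was left open.

\paragraph{Our results.}
We write $Q$ for quantum communication complexity with no shared resources, $\Qpub$ for the complexity with shared randomness, and $Q^*$ for the complexity with prior entanglement. Throughout the paper $n\ge2$, $0<\epsilon\le1$, and $C$ is a sufficiently large absolute constant. Our first theorem answers the question of~\cite{BCL21}, with no logarithmic loss in either direction.

\begin{theorem}\label{th:main}
If \eqref{ic} holds, then both $\Qpub(\CT)$ and $Q^*(\CT)$ are $\Theta\big(\frac{n}{t\epsilon^2}+1\big)$, and
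\[
Q(\CT)=\Theta\Big(\frac{n}{t\epsilon^2}+\log n+\log\log\frac4\epsilon\Big).
\]
\end{theorem}

This is the case $\gamma=\infty$ of the following statement.

\begin{theorem}\label{th:norm}
Let $C\sqrt n/(t\epsilon^2)\le\gamma\le\infty$, and suppose that \eqref{ic} holds or that $\gamma\le1/C$. Put
\[
K=\min\Big(\frac{n}{t\epsilon^2},\ \gamma\sqrt t\Big).
\]
Then both $\Qpub(\CTs)$ and $Q^*(\CTs)$ are $\Theta(K+1)$, and
\[
Q(\CTs)=\Theta\big(K+\log n+\log\log(4/\epsilon)\big).
\]
\end{theorem}

The lower limit on $\gamma$ says that the promised bound on the norm is at least $C/\sqrt n$. Recall that no distribution has norm below $1/\sqrt n$. Theorem~\ref{th:norm} shows that the bound of~\cite{BCL21} can be beaten polynomially when the norm is very low. For example, with constant $\epsilon$ and norm $O(1/\sqrt n)$, it gives $\sqrt{n/t}$ in place of $n/t$ for $t\le n$.

We also determine the cost of a small error probability.

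\begin{theorem}\label{th:error}
Let $\epsilon\le1/2$, $0<\delta\le1/3$ and $L=\ln(1/\delta)$, and suppose that
\[
C\max\big(n^{2/3}L^{1/3}\epsilon^{-4/3},\ \sqrt{nL}\,\epsilon^{-2}\big)\le t\le \frac{n}{C\epsilon^2}.
\]
With shared randomness or with prior entanglement, the quantum communication complexity of solving $\CT$ with error $\delta$ is $\Theta\big(\frac{n}{t\epsilon^2}\log\frac1\delta\big)$.
\end{theorem}

In this range the lower limit on $t$ is, up to a constant, the sample complexity of closeness testing with error $\delta$~\cite{DGK21}.

\paragraph{Overview of our main techniques.}
The obstacle identified in~\cite{BCL21} is the first step of the protocol of~\cite{AMN19}, which splits heavy elements and is expensive to coordinate. We do not perform this step. Each player replaces every count by its square root, which is the classical way to stabilize the variance of a Poisson variable~\cite{Ans48}. A coordinate then contributes only a constant to the noise, however heavy it is. As in~\cite{DGK21}, each player uses two batches of samples so that the bias cancels. We compress the resulting vectors to four bits with random Fourier features~\cite{RR07}. For very low norms we use a sketch of smaller variance, obtained by subsampling and signed hashing in the style of~\cite{AMS99,CCF04}.

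It remains to estimate the mean of the sketch. The protocol of~\cite{BCL21} runs Montanaro's algorithm~\cite{Mon16} and transmits an index register at every query, which costs a logarithmic factor. We use a quantum walk on an expander, with a protocol tree attached to each vertex. Each step costs $O(1)$ qubits because both players keep a copy of the position, an idea of Aaronson and Ambainis~\cite{AA05}. The values of the sketch enter through the complex phases of Kothari and O'Donnell~\cite{KO23}. The analysis uses flows, and draws on ideas from electric quantum walks~\cite{Bel13} and from the composition of variable-time subroutines~\cite{Jef22,BJY24}.

For the lower bound we use instances with shared heavy elements and distinguishing light elements, as in~\cite{BFR13,CDVV14,AMN19}. We build them from Poisson numbers of clusters. With this choice, the samples can be generated without communication from two correlated random sets, for all values of the parameters. We bound the cost of estimating the correlation by a version of Razborov's polynomial method~\cite{Raz03}.

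\paragraph{Relation with known results on worst-case inputs.}
For total symmetric functions composed with a gadget, the logarithmic overhead of simulating quantum queries was removed by Chakraborty et al.~\cite{CCH22} with entanglement, and by Suruga~\cite{Sur23} without it. Our Theorem~\ref{th:mean} removes it for mean estimation, with the right dependence on the variance. Partial permutation-invariant functions have been characterized up to logarithmic factors by Guan et al.~\cite{GHYY24} and by Huang and Ye~\cite{HY26}. Our Lemma~\ref{lem:corr} is a distributional counterpart of their lower bounds for intersection size, and of the counting bound of Nayak and Wu~\cite{NW99}.

\paragraph{Open problems.}
Our protocol uses $\Theta(K+1)$ rounds, and we do not know the trade-off between rounds and communication. Our results also do not cover norm bounds between $1/\sqrt n$ and $C/\sqrt n$, or players with very different numbers of samples.

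\section{Preliminaries}

\subsection{Definitions and Notations}

The cost of a protocol is the largest number of qubits it exchanges, and Bob gives the output. Unless stated otherwise, the error probability must be at most $1/3$ for every admissible pair $(p,q)$. It is taken over both the samples and the protocol. We have $Q^*\le\Qpub\le Q$. All constants are absolute, and $C$ is chosen last.

We put $m=\min(n,t)$, and write $b=\gamma t\epsilon^2/n$ for the promised bound on the norm. Thus
\[
K=\frac{n}{t\epsilon^2}\min(1,b\sqrt t).
\]
The hypotheses of Theorem~\ref{th:norm} imply
\begin{equation}\label{hyp}
b\ge C/\sqrt n,\qquad t\epsilon^2\ge C\sqrt n,\qquad K\le\sqrt t/C .
\end{equation}
Indeed, \eqref{ic} gives $n/(t\epsilon^2)\le\sqrt t/C^{3/2}$. If instead $\gamma\le1/C$, then $\gamma\sqrt t\le\sqrt t/C$ and $t\epsilon^2\ge C\sqrt n/\gamma$. We assume \eqref{hyp} from now on.

\subsection{Square Roots of Poisson Counts}\label{sub:sqrt}

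Alice draws two independent numbers from $\Poi(t/4)$ and takes two disjoint batches of her samples with these sizes. Let $X,X'$ be their occurrence vectors. Bob obtains $Y,Y'$ in the same way. A player who would need more than $t$ samples aborts. This has probability $e^{-\Omega(t)}$, and we count it as an error. We may therefore analyze the protocol as if the $4n$ counts were independent, with
\[
X_i,X_i'\sim\Poi(\lambda_i),\qquad Y_i,Y_i'\sim\Poi(\mu_i),\qquad \lambda=tp/4,\qquad \mu=tq/4 .
\]
Let $U,U',V,V'$ be the coordinatewise square roots of $X,X',Y,Y'$, and define
\[
D=\|\E U-\E V\|_2^2,\qquad D_0=\frac{t^2\epsilon^2}{64(n+t)} .
\]
If $p=q$ then $D=0$.

\begin{lemma}\label{lem:sqrt}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\Var U_i\le\min(\lambda_i,1)$, and $\E|U_i-\E U_i|^k\le\min(\lambda_i,1)\,O(k)^{k/2}$ for every integer $k\ge2$. The same holds for $V_i$ with $\mu_i$.
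\item[(b)] If $\|p-q\|_1\ge\epsilon$, then $D\ge D_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\sim\Poi(s)$ and $g(s)=\E\sqrt Z$.

(a) The variance of $\sqrt Z$ is at most $\E Z=s$. It is also at most $\E(\sqrt Z-\sqrt s)^2\le\E(Z-s)^2/s=1$. For higher moments, we use $\E|\sqrt Z-g(s)|^k\le2^k\E|\sqrt Z-a|^k$, valid for every real $a$. If $s\le1$, take $a=0$ and note that $\E Z^{k/2}=s\,\E(Z+1)^{k/2-1}\le s\,O(k)^{k/2}$. If $s>1$, take $a=\sqrt s$. The Chernoff exponent of $Z$ at $x$ is $x\ln(x/s)-x+s\ge(\sqrt x-\sqrt s)^2$. Hence $\Pr[|\sqrt Z-\sqrt s|\ge u]\le2e^{-u^2}$, which gives the claim.

(b) Differentiating the series for $g$ and applying Jensen's inequality gives
\[
g'(s)=\E\big[\sqrt{Z+1}-\sqrt Z\big]\ge\E\frac1{2\sqrt{Z+1}}\ge\frac1{2\sqrt{s+1}} .
\]
By the Cauchy--Schwarz inequality,
\[
D\ge\sum_i\frac{(\lambda_i-\mu_i)^2}{4(1+\lambda_i+\mu_i)}\ge\frac{\|\lambda-\mu\|_1^2}{4(n+t/2)}\ge D_0 .\qedhere
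\]
\end{proof}

\section{Quantum Protocol}\label{sec:UB}

In this section we prove the upper bounds of Theorem~\ref{th:norm}.

\subsection{Description of the Whole Protocol}

An \emph{estimator} is a classical public-coin protocol on finite input sets. For each setting of the coins it is a finite binary protocol tree whose leaves are labelled by real numbers. On a fixed input, let $z$ be the label reached and $T$ the number of bits exchanged. We write $\E_c$ for expectation over the coins. The quantum part of our protocol is the following theorem, proved in Section~\ref{sub:mean}.

\begin{theorem}\label{th:mean}
Let $B\ge1$ and $\eta=10^{-5}$. For every estimator and all $\sigma,\Delta>0$, there is a quantum protocol with shared randomness, no prior entanglement and cost $O_B(\sigma/\Delta+1)$ that behaves as follows. On every input with $\E_cz^2\le\sigma^2$ and $\E_cT^3\le B$, with probability at least $0.95$ it outputs ``SMALL'' if $|\E_cz|\le\eta\Delta$, and ``LARGE'' if $|\E_cz|\ge\Delta$.
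\end{theorem}

\begin{algorithm}[H]
\caption{\bf Quantum Protocol for Closeness Testing}
\begin{algorithmic}[1]
\State Alice forms $X,X'$ and Bob forms $Y,Y'$.
\State If $b\sqrt t<1$ and one of $\langle X,X'\rangle$, $\langle Y,Y'\rangle$ exceeds $10t^2b^2$, output ``FAR'' and stop.
\State Apply Theorem~\ref{th:mean} to the estimator of Section~\ref{sub:dense} if $b\sqrt t\ge1$, and to that of Section~\ref{sub:sparse} otherwise.
\State Output ``SAME'' if the result is ``SMALL'', and ``FAR'' otherwise.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:good}
There are $B=O(1)$ and $\sigma,\Delta$ with $\sigma/\Delta=O(K+1)$, none depending on $p$ or $q$, such that the following holds with probability at least $0.9$ over $X,X',Y,Y'$. Either Step 2 stops with the correct answer, or Step 3 is reached and the estimator satisfies $\E_cz^2\le\sigma^2$, $\E_cT^3\le B$, and
\[
|\E_cz|\le\eta\Delta\ \text{ if } p=q,\qquad\qquad \E_cz\ge\Delta\ \text{ if }\|p-q\|_1\ge\epsilon .
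\]
\end{lemma}

The two cases of the lemma are proved in Sections~\ref{sub:dense} and~\ref{sub:sparse}. Together with Theorem~\ref{th:mean}, it gives a protocol with shared randomness, cost $O(K+1)$ and error at most $0.15$.

To remove the shared randomness we use Newman's argument~\cite{New91}. We may assume $t\le\lceil Cn/\epsilon^2\rceil$. Otherwise the players keep only that many samples and use the protocol for $\gamma=\infty$, which then has constant cost. After Step 1 there are at most $(t+1)^{4n}$ possible input pairs. By Hoeffding's inequality and a union bound, some list of $O(n\log t)$ settings of the shared coins reproduces every acceptance probability to within $0.01$. Alice picks a random entry of this list and sends its index. This adds $O(\log n+\log\log(4/\epsilon))$ to the cost.

\subsection{An Estimator for Arbitrary Distributions}\label{sub:dense}

Suppose that $b\sqrt t\ge1$, so that $K=n/(t\epsilon^2)$. If $t\le n$ then $D_0\ge t/(128K)$, and if $t\ge n$ then $D_0\ge t\epsilon^2/128$. In both cases \eqref{hyp} gives
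\begin{equation}\label{snr}
D_0\ge C\sqrt m/128 .
\end{equation}
Also $m/D_0\le128K$, because $m(n+t)\le2nt$.

Let $\beta=m+D_0$. The public coins specify a standard Gaussian vector $\xi\in\mathbb R^n$ and a uniform angle $\varphi$. For each of the four vectors $u=U,U',V,V'$, its owner computes $\cos(\sqrt{2/\beta}\,\langle\xi,u\rangle+\varphi)$. Using fresh public coins, the owner rounds this number to a sign $s_u\in\{-1,1\}$ with the same expectation, and sends $s_u$. The output is
\[
z=2(s_U-s_V)(s_{U'}-s_{V'}) .
\]
Thus $T=4$ and $|z|\le8$. For two different members $u,v$ of the list,
\[
2\E_c[s_us_v]=\E_c\cos\big(\sqrt{2/\beta}\,\langle\xi,u-v\rangle\big)=e^{-\|u-v\|_2^2/\beta}.
\]
Therefore
\begin{equation}\label{kernel}
\E_cz=e^{-\|U-U'\|_2^2/\beta}+e^{-\|V-V'\|_2^2/\beta}-e^{-\|U-V'\|_2^2/\beta}-e^{-\|V-U'\|_2^2/\beta}.
\end{equation}

Let $v_A=\sum_i\Var U_i$ and $v_B=\sum_i\Var V_i$. Both are at most $m$. Over the samples, the four squared distances in \eqref{kernel} have expectations $2v_A$, $2v_B$, $v_A+v_B+D$ and $v_A+v_B+D$. To bound their variances, write $U_i-V_i'=d_i+e_i$, where $d_i=\E U_i-\E V_i$ and $\E e_i=0$. By Lemma~\ref{lem:sqrt}(a),
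\[
\Var\|U-V'\|_2^2\le\sum_i\big(8d_i^2\,\E e_i^2+2\E e_i^4\big)=O(D+m).
\]
The same bound holds for $\|V-U'\|_2^2$. The same calculation with $d_i=0$ gives $O(m)$ for the first two distances. So there is a constant $c_1$ such that, with probability at least $0.99$, the first two squared distances are within $c_1\sqrt m$ of their expectations and the last two are within $c_1\sqrt{m+D}$. Assume this, and put $\Delta=D_0/(25\beta)$ and $\sigma=8$. Note that $\sigma/\Delta=O(1+m/D_0)=O(K+1)$.

If $p=q$, the four expectations coincide. Hence $|\E_cz|\le4c_1\sqrt m/\beta\le\eta\Delta$ by \eqref{snr}.

If $\|p-q\|_1\ge\epsilon$, then $D\ge D_0$, and \eqref{snr} gives $c_1\sqrt m\le D_0/4$ and $c_1\sqrt{m+D}\le D/2$. Using $e^{-2v_A/\beta}+e^{-2v_B/\beta}\ge2e^{-(v_A+v_B)/\beta}$, we obtain
\[
\E_cz\ge2e^{-(v_A+v_B)/\beta}\big(e^{-D_0/(4\beta)}-e^{-D_0/(2\beta)}\big)\ge2e^{-2}e^{-1/2}\frac{D_0}{4\beta}\ge\Delta .
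\]
This proves Lemma~\ref{lem:good} when $b\sqrt t\ge1$.

\subsection{An Estimator for Distributions of Very Low Norm}\label{sub:sparse}

Suppose that $b\sqrt t<1$, so that $K=\gamma\sqrt t$. Put $I=t^2b^2$ and $a=I/t<1$. By \eqref{hyp} we have $t\le n$, $\gamma\le1/C$ and $\sqrt I\ge C^2$. Moreover,
\begin{equation}\label{snr2}
D_0\ge\frac{t^2\epsilon^2}{128n}=\frac{\sqrt I}{128\gamma}\ge\frac{C\sqrt I}{128}.
\end{equation}

\paragraph{The samples.}
The variable $\langle X,X'\rangle$ has mean $\|\lambda\|_2^2$ and variance $\sum_i(\lambda_i^2+2\lambda_i^3)\le\|\lambda\|_2^2+2\|\lambda\|_2^3$. If $p=q$, the mean is at most $I/16$, so by Markov's inequality Step 2 stops with probability at most $1/80$. If $\|p\|_2>20b$, the mean exceeds $25I$, so by Chebyshev's inequality Step 2 stops with probability at least $0.99$. Its answer is then correct, by the promise. The same holds for $q$. We may therefore assume that both norms are at most $20b$, which gives $\|\lambda+\mu\|_2^2\le100I$.

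Define
\[
S=\langle U-V,\,U'-V'\rangle,\qquad N_i=X_i+X_i'+Y_i+Y_i',\qquad J=\sum_iN_i(N_i-1).
\]
Then $\E J=4\|\lambda+\mu\|_2^2\le400I$ and $\E S=D$. With $d_i$ as above and $v_i=\Var(U_i-V_i)\le\min(2,\lambda_i+\mu_i)$, we also have
\[
\Var S=\sum_i(2d_i^2v_i+v_i^2)\le4D+100I .
\]
By Markov's and Chebyshev's inequalities and \eqref{snr2}, the following holds with probability at least $0.98$:
\begin{equation}\label{goodS}
J=O(I),\qquad |S|\le\eta D_0/2\ \text{ if }p=q,\qquad S\ge D_0/2\ \text{ if }\|p-q\|_1\ge\epsilon .
\end{equation}
Fix counts that satisfy \eqref{goodS} and on which nobody aborts. We give an estimator with
\[
\E_cz=S/t,\qquad \E_cz^2=O(a),\qquad \E_cT^3=O(1).
\]
This proves Lemma~\ref{lem:good} with $\Delta=D_0/(2t)$ and $\sigma=O(\sqrt a)$, since $\sigma/\Delta=O(\sqrt{It}/D_0)=O(\gamma\sqrt t)$.

\paragraph{The estimator.}
Let $\cA$ and $\cB$ be the supports of $X+X'$ and $Y+Y'$, and let $\ell=\lceil\log_2(1/a)\rceil$. The public coins specify a set $\cR$ that contains each $i\in[n]$ independently with probability $1/t$. For each $i$ they also specify a uniform sign $s_i$ and a uniform string $h_i\in\{0,1\}^\ell$.

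\begin{algorithm}[H]
\caption{\bf Estimator for very low norms}
\begin{algorithmic}[1]
\State Alice sends the list of triples $(X_i,X_i',s_i)$ for $i\in\cA\cap\cR$ in a self-delimiting binary code, without the names $i$. Bob sends the list of $(Y_j,Y_j',s_j)$ for $j\in\cB\cap\cR$.
\State For each entry $i$ of Alice's list and each entry $j$ of Bob's, they exchange the bits of $h_i$ and $h_j$ one at a time, stopping at the first difference.
\State With $c_{ij}=U_iV_j'+U_i'V_j$, they output
\[
z=\sum_{i\in\cR}(U_iU_i'+V_iV_i')-\sum_{\substack{i\in\cA\cap\cR,\ j\in\cB\cap\cR\\ h_i=h_j}}s_is_jc_{ij}.
\]
\end{algorithmic}
\end{algorithm}

The output is determined by the transcript. Write $z=z_0+z_1$, where $z_1$ collects the terms with $i\ne j$. Then
\[
z_0=\sum_{i\in\cR}\zeta_i,\qquad\text{where }\zeta_i=(U_i-V_i)(U_i'-V_i').
\]
So $\E_cz_0=S/t$, while $\E_cz_1=0$ because of the signs.

We have $\zeta_i^2\le(X_i+Y_i)(X_i'+Y_i')\le N_i(N_i-1)$. Since $N_i$ is an integer, $|\zeta_i|$ is at most both $N_i$ and $N_i(N_i-1)$. Hence $|S|\le\min(2t,J)$, and
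\[
\E_cz_0^2\le\frac{S^2}{t^2}+\frac1t\sum_i\zeta_i^2\le\frac{3J}t=O(a).
\]
Next, $c_{ij}^2\le(X_i+X_i')(Y_j+Y_j')$, so $\sum_{i,j}c_{ij}^2\le t^2$. The products $s_is_j$ for $i<j$ are orthonormal, and therefore
\[
\E_cz_1^2=\frac{2^{-\ell}}{t^2}\sum_{i<j}(c_{ij}+c_{ji})^2\le2a .
\]

It remains to bound the length. We have $T=O(1+T_1+T_2+T_3)$, where
\[
T_1=\sum_{i\in\cR}\log_2(1+N_i),\qquad T_2=\ell\,|\cA\cap\cB\cap\cR|,
\]
and $T_3$ is the number of bits spent on pairs with $i\ne j$. Suppose that $x_i\ge0$ and $t^{-1}\sum_ix_i^k=O(1)$ for $1\le k\le6$. Then the first six moments of $\sum_{i\in\cR}x_i$ are $O(1)$, as one sees by expanding the power and grouping equal indices. This applies to $T_1$, because $\sum_iN_i\le2t$. It applies to $T_2$, because $|\cA\cap\cB|\le J$ and $a\ell^6=O(1)$. It also applies to $r=|(\cA\cup\cB)\cap\cR|$. Given $\cR$, the variable $T_3$ is a sum of at most $r^2$ variables with geometric tails. Minkowski's inequality gives $\E_cT_3^3=O(\E_cr^6)=O(1)$. This completes the proof of Lemma~\ref{lem:good}.

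\subsection{Mean Estimation without Logarithmic Factors}\label{sub:mean}

We now prove Theorem~\ref{th:mean}. We may assume $\Delta\le\sigma$. Let $\nu\in(0,1]$ be a small constant that depends on $B$. By rescaling the labels and $\Delta$, we may also assume that $\sigma\le1$ is a small constant that depends on $\nu$. Both are fixed below.

\paragraph{The graph.}
Take a connected $3$-regular graph on vertex set $[N]$, where $100\sigma^2/(\eta\Delta)^2\le N=O(\sigma^2/\Delta^2)$, whose Laplacian $\mathcal L$ has all its nonzero eigenvalues bounded below by an absolute constant. Such expanders exist~\cite{HLW06}. Using shared randomness, draw an independent setting of the estimator's coins for each $j\in[N]$. Let $z_j$ and $T_j$ be the corresponding output and length on the given input, and let $\bar z=\frac1N\sum_jz_j$. With probability at least $0.97$,
\begin{equation}\label{seeds}
|\bar z-\E_cz|\le\eta\Delta,\qquad\frac1N\sum_jz_j^2\le100\sigma^2,\qquad\frac1N\sum_jT_j^3\le100B .
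\end{equation}
Assume this from now on.

Join each $j\in[N]$ by an edge to the root of its protocol tree, and put a loop at every leaf. Expander edges have weight $\omega_e=1$. At a tree vertex at distance $k$ from $j$, the edge towards $j$ has weight $\nu k^2$, and the edges to the children, or the loop, have weight $\nu(k+1)^2$. Both players know this weighted graph.

The input determines which edges are \emph{active}. At each internal node of a protocol tree, the edge to the child chosen by the speaker is active, and the edge to the other child is inactive. The expander edges and the joining edges are always active. A vertex is \emph{reached} if it is connected to $[N]$ by active edges. In the $j$-th tree, the reached vertices form a path of $T_j+1$ vertices that ends at a leaf with label $z_j$.

\paragraph{The walk.}
The state space has one basis vector $\ket{v,e}$ for each vertex $v$ and each edge or loop $e$ at $v$. Put
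\[
\psi_v=\sum_{e\ni v}\sqrt{\omega_e}\,\ket{v,e}.
\]
Let $\mathsf R$ be the reflection that fixes every $\psi_v$ and negates the orthogonal complement of their span. Let $\mathsf S$ act as follows:
\begin{itemize}
\item it swaps $\ket{u,e}$ and $\ket{v,e}$ if $e=uv$ is active, and fixes both if $e$ is inactive;
\item it multiplies $\ket{v,e}$ by $(\omega_e+\ii y)/(\omega_e-\ii y)$ if $e$ is the loop at a leaf with label $y$.
\end{itemize}
One step of the walk is the unitary $\mathsf W=\mathsf R\mathsf S$.

A step costs $O(1)$ qubits. To see this, colour the edges and loops with $O(1)$ colours so that the colours at each vertex are distinct. Encode $\ket{v,e}$ as $\ket v_A\ket v_B\ket{\mathrm{colour}(e)}$, where each player holds one copy of $v$. When Alice holds the colour register, she can apply $\mathsf R$ and the phases on the loops by herself.

For the swaps, assign each non-loop edge to a player who knows whether it is active. The players pass the colour register and a flag qubit back and forth. First, each flips the flag if the current edge is assigned to that player and is active. Then, conditioned on the flag, each replaces their copy of $v$ by the other endpoint of the edge. For a fixed colour, this map is an involution on the vertices. Finally, they erase the flag by repeating the first operation, which works because the edge has not changed. A controlled version of $\mathsf W$ only requires passing one more qubit.

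\paragraph{An almost fixed vector.}
Define real numbers $f(v,e)$, to be read as the flow leaving $v$ along $e$. From each $j$, send $z_j$ units down the path of reached vertices and out through the loop at its end. On the expander, put $f(j,jj')=x_j-x_{j'}$, where $x=\mathcal L^+(\bar z-z_j)_{j\in[N]}$ and $\mathcal L^+$ is the pseudoinverse. All other values are zero. The flow is antisymmetric on every non-loop edge. The net outflow $\sum_ef(v,e)$ equals $\bar z$ for $v\in[N]$, and $0$ at every other vertex. The sum of the squared flows on the expander is $O(x^{\top}\mathcal Lx)=O(\sum_jz_j^2)$. Let
\[
\Psi_0=\sum_{j\in[N]}\psi_j,\qquad\Psi=\sum_{v\text{ reached}}\psi_v,\qquad\chi=\sum_{v,e}\frac{f(v,e)}{\sqrt{\omega_e}}\ket{v,e}.
\]

We claim that $\mathsf S(\Psi-\ii\chi)=\Psi+\ii\chi$. On an active edge, $\Psi$ is symmetric and $\chi$ is antisymmetric. On an inactive edge, $\chi$ vanishes. On the loop of a reached leaf, the phase maps the amplitude $(\omega_e-\ii z_j)/\sqrt{\omega_e}$ to its conjugate. On the other loops both vectors vanish. This proves the claim.

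The inner product $\langle\psi_v,\chi\rangle$ is the net outflow at $v$, and $\|\psi_j\|^2=3+\nu$ for $j\in[N]$. Hence $\mathsf R\chi=-\chi+\frac{2\bar z}{3+\nu}\Psi_0$, while $\mathsf R\Psi=\Psi$. With $\psi=\Psi_0/\|\Psi_0\|$ and $\phi=(\Psi-\ii\chi)/\|\Psi_0\|$, we conclude that
\begin{equation}\label{fixed}
\mathsf W\phi-\phi=\ii\alpha\psi,\qquad\text{where }\alpha=\frac{2\bar z}{3+\nu}.
\end{equation}

The vector $\phi$ is close to $\psi$. Indeed, $\|\Psi_0\|^2=(3+\nu)N$, whereas
\[
\|\Psi-\Psi_0\|^2\le3\nu\sum_j(T_j+2)^3,\qquad
\|\chi\|^2\le\sum_jz_j^2\Big(O(1)+\sum_{k\ge1}\frac2{\nu k^2}\Big).
\]
By \eqref{seeds}, $\|\phi-\psi\|^2=O(\nu B+\sigma^2/\nu)$. We choose $\nu$ and then $\sigma$ so that $\|\phi-\psi\|\le10^{-3}$.

\paragraph{The test.}
Let $M=\lceil100/\Delta\rceil$. The state $\psi$ does not depend on the input and is supported on $v\in[N]$. Alice prepares it and sends Bob his copy of $v$, using $O(\log N)$ qubits. She also prepares a counter in the uniform superposition of $s\in\{0,\dots,M-1\}$. The players apply $\mathsf W^s$ by $M-1$ controlled steps, with Alice computing and erasing the control qubit of each step. They output ``SMALL'' if a measurement finds the counter still in the uniform superposition. This happens with probability $\|\mathsf A\psi\|^2$, where $\mathsf A=\frac1M\sum_{s<M}\mathsf W^s$. The total cost is $O(M+\log N)=O_B(\sigma/\Delta)$.

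If $|\E_cz|\le\eta\Delta$, then $|\alpha|\le2\eta\Delta$. By \eqref{fixed}, $\|\mathsf W^s\phi-\phi\|\le s|\alpha|$, so
\[
\|\mathsf A\psi\|\ge1-2\|\phi-\psi\|-M|\alpha|\ge0.995 .
\]
If $|\E_cz|\ge\Delta$, then $|\alpha|\ge\Delta/4$. Applying $\mathsf A$ to \eqref{fixed} gives a telescoping sum, so
\[
\|\mathsf A\psi\|=\frac{\|\mathsf W^M\phi-\phi\|}{M|\alpha|}\le0.09 .
\]
In both cases the test errs with probability at most $0.01$. This proves Theorem~\ref{th:mean}, and with it the upper bounds of Theorem~\ref{th:norm}. \qed

\section{Quantum Lower Bound}\label{sec:LB}

In this section we prove the lower bounds of Theorem~\ref{th:norm}.

Let $u_1$ and $u_2$ be uniform on the first $\lfloor n/2\rfloor$ elements and on the remaining elements. Both have norm at most $\sqrt{3/n}\le b$. Without communication Bob cannot tell $(u_1,u_2)$ from $(u_2,u_2)$, so $Q^*\ge1$. In Sections~\ref{sub:hard}--\ref{sub:red} we may therefore assume $K\ge80$. Then $t\epsilon^2/n\le1/80$, and \eqref{hyp} gives $m\ge C^2$.

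\subsection{Hard Instances}\label{sub:hard}

Let $\Lambda=t/n$. The function $\theta\mapsto2\theta/\sqrt{1+6\theta}$ is increasing and unbounded. So we can choose $\kappa\in(0,1]$ and $\theta_1\ge1/20$ such that
\[
\frac{2\kappa\theta_1}{\sqrt{1+6\theta_1}}=7\epsilon\Lambda
\]
and at least one of $\kappa=1$ and $\theta_1=1/20$ holds. It follows that
\begin{equation}\label{par}
\kappa\le70\sqrt{1.3}\,\epsilon\Lambda\le80\epsilon\Lambda,\qquad
\kappa^2\theta_1=\tfrac{49}4\big(6+\tfrac1{\theta_1}\big)\epsilon^2\Lambda^2\le320\epsilon^2\Lambda^2 .
\end{equation}
Put
\[
w=4\Lambda/\kappa,\qquad H=\min(t,\ t^2b^2/100).
\]
We have $\theta_1\le w$. If $\theta_1=1/20$, this holds because $w\ge1/(20\epsilon)$. If $\kappa=1$, it holds because $\theta_1\le320\epsilon^2\Lambda^2\le4\Lambda$.

For $\theta\in[0,w]$, define a random instance as follows. Independently for each $i\in[n]$, draw independent variables
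\[
Z_i^H\sim\Poi(H/n),\qquad Z_i^S\sim\Poi(w-\theta),\qquad Z_i^A,Z_i^B\sim\Poi(\theta).
\]
They count heavy clusters, shared light clusters, and light clusters private to Alice and to Bob. In this section we redefine
\[
\lambda_i=Z_i^H+\kappa(Z_i^S+Z_i^A),\qquad\mu_i=Z_i^H+\kappa(Z_i^S+Z_i^B),
\]
and let $p=\lambda/\|\lambda\|_1$ and $q=\mu/\|\mu\|_1$. Given $\lambda$ and $\mu$, draw independent counts $X_i\sim\Poi(\lambda_i)$ and $Y_i\sim\Poi(\mu_i)$. Let $\mathcal H_\theta$ be the law of $(X,Y)$.

\begin{lemma}\label{lem:hard}
Let $\theta\le w$, with $\theta=0$ or $\theta_1\le\theta\le2\theta_1$. Except with probability $O(e^{-\Omega(m)})$, we have $\|X\|_1,\|Y\|_1\ge t$, and
\[
p=q\ \text{ if }\theta=0,\qquad\qquad\|p-q\|_1\ge\epsilon\ \text{ otherwise}.
\]
Except with a further probability $0.01$, we have $\|p\|_2\le b$.
\end{lemma}

\begin{proof}
Each of $\|\lambda\|_1$ and $\|\mu\|_1$ is a combination of independent Poisson variables with coefficients in $[0,1]$, and has mean $H+4t\in[4t,5t]$. By Chernoff bounds, except with probability $O(e^{-\Omega(t)})$, both lie in $[3t,6t]$ and $\|X\|_1,\|Y\|_1\ge t$. If $\theta=0$ then $\lambda=\mu$.

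Suppose that $\theta\ge\theta_1$, and let $G_i=Z_i^A-Z_i^B$. Then $\E G_i^2=2\theta$ and $\E G_i^4=2\theta+12\theta^2$. By H\"older's inequality,
\[
\E|G_i|\ge\frac{(\E G_i^2)^{3/2}}{(\E G_i^4)^{1/2}}=\frac{2\theta}{\sqrt{1+6\theta}} .
\]
So $\|\lambda-\mu\|_1=\kappa\sum_i|G_i|$ has mean at least $7\epsilon t$, while $\|\lambda\|_1-\|\mu\|_1=\kappa\sum_iG_i$ has mean zero. Since $\theta\ge1/20$, we have $\E e^{|G_i|/\sqrt\theta}\le2\exp(2\theta(\cosh(\theta^{-1/2})-1))=O(1)$. Also $\kappa\sqrt\theta=O(\epsilon t/n)$ by \eqref{par}. By Bernstein's tail bound, both sums are within $\epsilon t/2$ of their means except with probability $O(e^{-\Omega(n)})$. In that case
\[
\|p-q\|_1\ge\frac{\|\lambda-\mu\|_1-\big|\|\lambda\|_1-\|\mu\|_1\big|}{\|\lambda\|_1}\ge\frac{6\epsilon t}{6t}=\epsilon .
\]

Finally, \eqref{par} gives
\[
\E\|\lambda\|_2^2=\frac{(H+4t)^2}n+H+4\kappa t\le\frac{345t^2}n+H .
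\]
By Markov's inequality, $\|\lambda\|_2^2$ is at most $100$ times this bound with probability at least $0.99$. If also $\|\lambda\|_1\ge3t$, then $\|p\|_2^2\le4000/n+b^2/9\le b^2$.
\end{proof}

Given $\lambda$, $\mu$ and the two totals, listing the elements counted by $X$ and by $Y$ in random order produces independent samples from $p$ and from $q$. The players can run a protocol for $\CTs$ on the first $t$ elements of their lists. By Lemma~\ref{lem:hard}, it then outputs ``SAME'' with probability at least $0.6$ under $\mathcal H_0$, and at most $0.4$ under $\mathcal H_{\theta_1}$.

\subsection{Main Technical Result}\label{sub:corr}

Fix $N\ge1$ and $\pi\in(0,1)$. For $r\in[0,1]$, let $\cD_r$ be the following distribution on pairs $x,y\in\{0,1\}^N$. Independently for each $j$, the bit $x_j$ is $1$ with probability $\pi$. With probability $r$ we set $y_j=x_j$, and otherwise $y_j$ is an independent bit with the same bias.

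\begin{lemma}\label{lem:corr}
Let $F(r)$ be the acceptance probability under $\cD_r$ of a protocol of cost $c$ with prior entanglement and shared randomness.
\begin{enumerate}
\item[(a)] For every $\delta\in(0,1/2)$, some polynomial of degree $O(c+\log(1/\delta))$ is within $\delta$ of $F$ on $[0,7/8]$.
\item[(b)] If $0\le r_0<r_1\le3/4$ and $|F(r_1)-F(r_0)|\ge0.1$, then $c+1=\Omega\big(\sqrt{r_1}/(r_1-r_0)\big)$.
\end{enumerate}
The constants do not depend on $N$ or $\pi$.
\end{lemma}

\begin{proof}
We use the factorization of quantum protocols~\cite{Raz03,LS09}: there are real vectors $u_x,v_y$ of norm at most $2^c$ such that the acceptance probability on $(x,y)$ is $\langle u_x,v_y\rangle$. This property is preserved by averaging over shared randomness.

Expand $x\mapsto u_x$ and $y\mapsto v_y$ in the orthonormal basis
\[
\chi_S(x)=\prod_{j\in S}\frac{x_j-\pi}{\sqrt{\pi(1-\pi)}},\qquad S\subseteq[N].
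\]
Under $\cD_r$, the expectation of $\chi_S(x)\chi_{S'}(y)$ is $r^{|S|}$ if $S=S'$, and $0$ otherwise. Hence
\[
F(r)=\sum_Sr^{|S|}\langle\hat u(S),\hat v(S)\rangle .
\]
By the Cauchy--Schwarz inequality and Parseval's identity, $\sum_S|\langle\hat u(S),\hat v(S)\rangle|\le4^c$. Dropping the terms with $|S|>d$ therefore changes $F$ by at most $4^c(7/8)^d$ on $[0,7/8]$. This proves (a).

For (b), let $G$ be the polynomial for $\delta=0.01$, of degree $d=O(c+1)$. It is bounded by $1.01$ on $[0,7/8]$. Bernstein's inequality for polynomials gives, for $0<r\le3/4$,
\[
|G'(r)|\le\frac{1.01\,d}{\sqrt{r(7/8-r)}}\le\frac{3d}{\sqrt r}.
\]
Integrating, we get $0.08\le6d(\sqrt{r_1}-\sqrt{r_0})\le6d(r_1-r_0)/\sqrt{r_1}$.
\end{proof}

\subsection{Closeness Testing Reduction}\label{sub:red}

We now generate $\mathcal H_\theta$ from $\cD_r$ without communication. A \emph{packet} of type $(j,j')$ adds $j$ to $X_i$ and $j'$ to $Y_i$, for one uniformly random $i\in[n]$. Write $P_s$ for $\Poi(s)$, so that $P_0$ is the point mass at $0$. Each cluster contributes one packet, whose type has law $P_1\otimes P_1$, $P_\kappa\otimes P_\kappa$, $P_\kappa\otimes P_0$ or $P_0\otimes P_\kappa$ according to the kind of cluster. So $\mathcal H_\theta$ is the result of placing independent Poisson numbers of packets of each type, with means given by the measure
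\[
\omega_\theta=H\,P_1\otimes P_1+n(w-\theta)\,P_\kappa\otimes P_\kappa+n\theta\,(P_\kappa\otimes P_0+P_0\otimes P_\kappa).
\]

Let $\rho=1-e^{-\kappa}$, and let $P$ be $P_\kappa$ conditioned on being positive. Then $P_\kappa=\rho P+(1-\rho)P_0$. For $j\ge1$,
\[
P(j)=\frac{\kappa^j}{(e^\kappa-1)\,j!}\le\frac1{j!}=e\,P_1(j).
\]
Hence the measure $\omega'=H(P_1\otimes P_1-e^{-2}P\otimes P)$ is nonnegative. Apart from the type $(0,0)$, which has no effect, expanding $\omega_\theta$ gives
\begin{equation}\label{decomp}
\omega_\theta=\ell_\theta\,P\otimes P+(k-\ell_\theta)(P\otimes P_0+P_0\otimes P)+\omega',
\end{equation}
where
\[
k=nw\rho+e^{-2}H,\qquad\ell_\theta=n(w-\theta)\rho^2+e^{-2}H .
\]
The point of this decomposition is that $k$, $P$ and $\omega'$ do not depend on $\theta$.

Let $\pi=k/N$ for a large $N$, and let Alice and Bob hold $x,y\in\{0,1\}^N$. They build $X$ and $Y$ as follows.
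\begin{enumerate}
\item Using shared randomness, they assign to each $j\in[N]$ an independent uniform label $i(j)\in[n]$.
\item For each $j$ with $x_j=1$, Alice adds a private draw from $P$ to $X_{i(j)}$. Bob does the same with $y$ and $Y$.
\item Using shared randomness, they add Poisson numbers of packets with means $\omega'$.
\end{enumerate}
Under $\cD_r$, consider the numbers of coordinates with $(x_j,y_j)=(1,1)$, $(1,0)$ and $(0,1)$. As $N\to\infty$, they converge in total variation, uniformly in $r$, to independent Poisson variables with means $rk$, $(1-r)k$ and $(1-r)k$. By \eqref{decomp}, the reduction therefore maps $\cD_{r(\theta)}$, where $r(\theta)=\ell_\theta/k$, to a distribution arbitrarily close to $\mathcal H_\theta$.

For large $N$, a protocol of cost $c$ for $\CTs$ thus yields a protocol of cost $c$ with $F(r_1)-F(r_0)\ge0.1$, where $r_1=r(0)$ and $r_0=r(\theta_1)$. Since $(1-e^{-1})\kappa\le\rho\le\min(\kappa,1-e^{-1})$ and $H\le t$, we have
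\begin{equation}\label{range}
2.5t\le k\le5t,\qquad\frac{H}{40t}\le r_1\le\rho+\frac{e^{-2}H}k\le\frac34 .
\end{equation}
By \eqref{par},
\begin{equation}\label{gap}
r_1-r_0=\frac{n\theta_1\rho^2}k\le\frac{128\,t\epsilon^2}n .
\end{equation}
Lemma~\ref{lem:corr}(b) now gives
\[
c+1=\Omega\Big(\frac n{t\epsilon^2}\sqrt{\frac Ht}\Big)=\Omega(K).
\]
Together with $c\ge1$, this proves $Q^*(\CTs)=\Omega(K+1)$.

\subsection{Protocols without Shared Resources}

Suppose that $M$ distributions have norm at most $b$ and pairwise $l_1$-distance at least $\epsilon$. Since the players can draw their own samples, a protocol for $\CTs$ solves equality on a set of size $M$. Without shared resources, this needs $\Omega(\log\log M)$ qubits~\cite{Kre95}. We use two families.

The first consists of the mixtures $(1-s)u_1+su_2$, where $s\in[0,1]$ is a multiple of $\epsilon/2$. It has $M\ge2/\epsilon$.

For the second, let $n\ge4$ and $n'=\lfloor n/4\rfloor$. By the Gilbert--Varshamov bound, there is a code in $[4]^{n'}$ of size $2^{\Omega(n)}$ and relative distance at least $1/2$. Identify $[n']\times[4]$ with a subset of $[n]$, and map a codeword $x$ to the uniform distribution on $\{(j,x_j):j\in[n']\}$. These distributions have norm at most $3/\sqrt n$ and pairwise distance at least $1$.

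Hence $Q(\CTs)=\Omega(\log n+\log\log(4/\epsilon))$. Since also $Q\ge Q^*$, Theorems~\ref{th:main} and~\ref{th:norm} are proved. \qed

\section{Small Error Probability}

In this section we prove Theorem~\ref{th:error}. Its hypothesis implies \eqref{ic}. It also implies $n\ge C^4L$ and $t\ge C^3L$, so $m\ge C^3L$. In particular, every event of probability $O(e^{-\Omega(m)})$ above now has probability at most $\delta/10$.

\subsection{Upper Bound}

We use the estimator of Section~\ref{sub:dense}. The calculation that gave \eqref{snr} now gives $D_0\ge C\sqrt{mL}/128$. In the notation of that section,
\[
\|U-V'\|_2^2-\E\|U-V'\|_2^2=2\sum_id_ie_i+\sum_i(e_i^2-\E e_i^2).
\]
By Lemma~\ref{lem:sqrt}(a), $\E|e_i|^k\le a_i\,O(k)^{k/2}$ for all $k\ge2$, where $a_i=\min(\lambda_i,1)+\min(\mu_i,1)$. We have $a_i\le2$ and $\sum_ia_i\le2m$. So the first sum is subgaussian with variance proxy $O(D)$. The second satisfies Bernstein's moment condition with variance $O(m)$ and scale $O(1)$. Except with probability $\delta/10$, the deviation is therefore $O(\sqrt{(m+D)L}+L)=O(\sqrt{(m+D)L})$. The other three distances are handled in the same way, with $D$ replaced by $0$ for the first two.

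The argument of Section~\ref{sub:dense} now applies with $c_1$ replaced by $O(\sqrt L)$, since $D_0\ge C\sqrt{mL}/128\ge CL/128$. Thus $\E_cz$ satisfies the conclusion of Lemma~\ref{lem:good} except with probability $0.6\delta$, aborts included. The players run the test of Theorem~\ref{th:mean} independently $O(L)$ times on the same counts and take the majority. The total error is at most $\delta$, and the cost is $O(nL/(t\epsilon^2))$.

\subsection{Lower Bound}

We may assume that $\delta$ is below an absolute constant, since otherwise Theorem~\ref{th:main} applies. We use the instances of Section~\ref{sub:hard} with $b=\infty$, so that $H=t$. Since $\epsilon\le1/2$ and $\epsilon^2\Lambda\le1/C$, the argument that gave $\theta_1\le w$ now gives $2\theta_1\le w$.

Put $\Delta=r_1-r_0$. Apply the reduction of Section~\ref{sub:red}, with $N$ large, to a protocol of cost $c$ and error $\delta$. The function $r(\theta)$ is affine. So Lemma~\ref{lem:hard} gives $F(r_1)\ge1-2\delta$, and $F\le2\delta$ on the whole interval $[r_1-2\Delta,r_1-\Delta]$. By \eqref{range} and \eqref{gap}, we have $\Delta\le128/C$ and $[r_1-2\Delta,r_1]\subseteq[1/50,3/4]$.

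Let $G$ be the polynomial of Lemma~\ref{lem:corr}(a), of degree $d=O(c+L)$, and put
\[
\tau(\varphi)=G\big(\tfrac7{16}(1-\cos\varphi)\big).
\]
This is a trigonometric polynomial of degree at most $d$ that is bounded by $2$. Bernstein's inequality gives $|\tau^{(j)}|\le2d^j$ for all $j$. The change of variable is bi-Lipschitz for $r\in[1/50,3/4]$, with absolute constants. Hence there is a point $\varphi_1$ with $\tau(\varphi_1)\ge1/2$, and $|\tau|\le3\delta$ on an interval of length $\Omega(\Delta)$ whose points are all within $O(\Delta)$ of $\varphi_1$.

Interpolate $\tau$ at $j$ equally spaced points of this interval, with spacing $\Omega(\Delta/j)$, and evaluate at $\varphi_1$. The Lagrange coefficients have total absolute value at most
\[
\sum_{i=1}^j\frac{O(j)^{j-1}}{(i-1)!\,(j-i)!}=2^{O(j)},
\]
and the remainder is at most $2d^j\,O(\Delta)^j/j!$. So there is an absolute constant $A\ge2$ such that, for every $j\ge1$,
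\[
\frac12\le A^j\delta+\Big(\frac{Ad\Delta}j\Big)^j .
\]
Taking $j=\lfloor\log_A(1/(4\delta))\rfloor=\Omega(L)$ gives $d\Delta\ge j/(4A)$, that is, $(c+L)\Delta=\Omega(L)$. As $\Delta\le128/C$ and $C$ is large, it follows that $c=\Omega(L/\Delta)$. By \eqref{gap}, this is $\Omega(nL/(t\epsilon^2))$. \qed

\end{document}
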